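\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\begin{center}
{\Large Uniqueness of gradient flows in $L^p$\\[2pt] for nonlinear Dirichlet forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study the uniqueness problem for curves of maximal slope in $L^p$, $1<p<\infty$, when the energy is an arbitrary nonlinear Dirichlet form on a measure space. We prove that the curve is unique, satisfies a comparison principle, and is the uniform limit of the implicit Euler scheme, if the initial datum is a uniform limit of states with a bounded subgradient. For every $p\ne2$, uniqueness can fail when the initial subgradient only belongs to all $L^r$ with $r<\infty$.
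\end{abstract}

\section{Introduction}

Gradient flows of convex functionals in Banach spaces describe evolutions in which the friction depends nonlinearly on the velocity. In the space $L^p$ they take the form
\begin{equation}\label{flow}
|u'|^{p-2}u'+\partial\E(u)\ni0,\qquad u(0)=u_0,
\end{equation}
where $\E$ is a convex and lower semicontinuous energy. The solutions of \eqref{flow} are the curves of maximal slope of $\E$ for the $L^p$ distance. Their existence theory is well developed, and we refer to \cite{AGS,Col,CV,PRS}.

For $p=2$ the solution is unique \cite{Bre}. For $p\ne2$ uniqueness is a long-standing problem. The classical result of Colli and Visintin \cite{CV} requires one of the two operators in the equation to be linear and self-adjoint. The metric theory of \cite[Chapter 4]{AGS} rests on a convexity property of the squared distance which is of Hilbertian nature, and gradient flows in other normed spaces need not be contractions \cite{OS}. Uniqueness of weak solutions was left open in \cite{HL} even for the model equation $|u_t|^{p-2}u_t=\Delta_pu$.

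Here we consider the problem in the class of {\it nonlinear Dirichlet forms} \cite{BC,CG}, that is, of the convex energies which obey a maximum principle. This class contains the following two families.

\medskip{\it Local functionals.} These are energies such as
$$\int_\Omega F(x,\nabla u)\,dx,$$
with $F$ measurable in $x$ and convex in the gradient, the total variation, and the Cheeger energies of metric measure spaces.

\medskip{\it Nonlocal functionals.} These are sums or integrals of convex functions of the differences $u(x)-u(y)$, for instance energies on weighted graphs and fractional seminorms with measurable kernels.

\medskip
We show that in this class the threshold for uniqueness, on the scale of Lebesgue spaces, is the boundedness of the initial subgradient. In Section \ref{smain} we prove that \eqref{flow} has exactly one solution if $\partial\E(u_0)$ contains a bounded function, or if $u_0$ has finite energy and is a uniform limit of such states. This solution can be compared with every other solution in the uniform norm. It is the uniform limit of the implicit Euler scheme, with an explicit error bound. No smoothness, strict convexity, homogeneity or compactness is assumed on $\E$. In Section \ref{sdata} we check that, for the usual energies, the result covers all continuous data of finite energy. We then construct, for every $p\ne2$, a nonlinear Dirichlet form with two solutions issuing from a state which has a subgradient in every $L^r$, $r<\infty$. Hence uniqueness holds for all forms and all data if and only if $p=2$.

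The closest earlier work is that of B\'enilan and Ha \cite{BH}, who studied equations like \eqref{flow} by means of accretive operators in $L^\infty$. This approach leads to a distinguished solution through the Crandall--Liggett theorem \cite{CL}. A curve of maximal slope, however, is differentiable only in $L^p$, and so accretivity in $L^\infty$ cannot be applied to it directly. We overcome this difficulty by estimating the energy of the {\it running maximum} of the curve. The rest of the uniqueness proof follows B\'enilan's method of comparing a solution with the time-discrete scheme \cite{Ben}. The replacement of a state by its maximum with the preceding one is also used in \cite[Theorem 3.1]{BBS}, to show that the minimizing movements of monotone functionals are increasing.

\section{Preliminary tools}

\subsection{Nonlinear Dirichlet forms}

Let $1<p<\infty$ and $p'=p/(p-1)$, and let $(X,\m)$ be a $\sigma$-finite measure space such that $L^p=L^p(X,\m)$ is separable. Inequalities between functions are meant almost everywhere. The norm of $L^r$ is denoted by $\|\cdot\|_r$ and is allowed to be infinite. We set
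$$\beta(s)=|s|^{p-2}s.$$
Let $\E:L^p\to(-\infty,+\infty]$ be proper, convex and lower semicontinuous. We write $D(\E)=\{\E<+\infty\}$, and $\partial\E(u)$ is the set of all $\xi\in L^{p'}$ such that
$$\E(v)\ge\E(u)+\int\xi\,(v-u)\,d\m\qquad\forall v\in L^p.$$
Recall that $\E$ has a continuous affine minorant and that $\partial\E$ is maximal monotone.

\begin{defi}
A proper, convex and lower semicontinuous functional $\E$ on $L^p$ is a \emph{nonlinear Dirichlet form} if, for all $u,v\in L^p$ and all constants $k\ge0$,
\begin{equation}\label{D}
\E(u-\varphi)+\E(v+\varphi)\le\E(u)+\E(v),\qquad\text{where }\varphi=(u-v-k)^+.
\end{equation}
\end{defi}

Note that $u-\varphi=\min\{u,v+k\}$ and $v+\varphi=\max\{v,u-k\}$. For $p=2$, condition \eqref{D} expresses the fact that the gradient flow preserves the order and contracts the uniform distance; see \cite{BC,CG}, and \cite{CC} for recent developments. From now on $\E$ is a nonlinear Dirichlet form. The functional $u\mapsto\E(-u)$ is then one as well, so each upper bound proved below has a symmetric lower bound.

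\begin{rema}\label{rpair}
If $G:\R\to\R$ is convex, the expression $G(u(x)-u(y))$ satisfies \eqref{D}. Indeed, let $a=u(x)-u(y)$ and $b=v(x)-v(y)$. Then $\varphi(x)-\varphi(y)=\theta(a-b)$ for some $\theta\in[0,1]$, and
$$G\big((1-\theta)a+\theta b\big)+G\big(\theta a+(1-\theta)b\big)\le G(a)+G(b).$$
Linear functionals satisfy \eqref{D} with equality.
\end{rema}

The next lemma is standard. It underlies the theory of completely accretive operators \cite{BC} and the abstract Lewy--Stampacchia inequality \cite{GM}.

\begin{lemm}\label{lbasic}
Let $\xi\in\partial\E(u)$, $v\in D(\E)$, $k\ge0$ and $\varphi=(u-v-k)^+$. Then
\begin{equation}\label{raise}
\E(v+\varphi)\le\E(v)+\int\xi\varphi\,d\m.
\end{equation}
If moreover $\eta\in\partial\E(v)$, then
\begin{equation}\label{accr}
\int(\xi-\eta)\varphi\,d\m\ge0.
\end{equation}
In particular, if $\xi<\eta$ on $\{u>v+k\}$, then $u\le v+k$.
\end{lemm}

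\begin{proof}
To obtain \eqref{raise}, insert $\E(u-\varphi)\ge\E(u)-\int\xi\varphi\,d\m$ in \eqref{D}. Then use $\E(v+\varphi)\ge\E(v)+\int\eta\varphi\,d\m$ to obtain \eqref{accr}.
\end{proof}

\subsection{Curves of maximal slope}

\begin{defi}[Curve of maximal slope]
A \emph{curve of maximal slope} on $[0,T]$ is a function $u\in W^{1,p}(0,T;L^p)$ such that
\begin{equation}\label{incl}
-\beta(u'(t))\in\partial\E(u(t))\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{defi}

We always take the representative of $u$ which is continuous with values in $L^p$. Since $\E$ is convex, these are the $p$-curves of maximal slope with finite initial energy of the metric theory \cite[Sections 1.3 and 1.4]{AGS}.

We shall use the following chain rule, see \cite{AGS,Col}. Let $u\in W^{1,p}(0,T;L^p)$ and $\xi\in L^{p'}(0,T;L^{p'})$ satisfy $\xi(t)\in\partial\E(u(t))$ for a.e. $t$. Then $\E\circ u$ is absolutely continuous on $[0,T]$ and
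\begin{equation}\label{chain}
\E(u(T))-\E(u(0))=\int_0^T\!\!\int\xi\,u'\,d\m\,dt.
\end{equation}

\begin{defi}[Admissible data]
A function $v\in L^p$ has \emph{speed at most $L$} if there exists $\eta\in\partial\E(v)$ with $|\eta|\le\beta(L)$. It has \emph{bounded speed} if this holds for some $L\ge0$. A function $u_0\in D(\E)$ is \emph{admissible}, and we write $u_0\in\D$, if there are functions $v_n$ of bounded speed with $\|u_0-v_n\|_\infty\to0$.
\end{defi}

\subsection{Minimizing movements}

One step of the implicit Euler scheme with time step $\tau>0$ is given by
$$J_\tau v=\argmin_{z\in L^p}\Big\{\E(z)+\frac1{p\tau^{p-1}}\|z-v\|_p^p\Big\}.$$
The minimizer exists, is unique, and is characterized by
\begin{equation}\label{EL}
-\beta\Big(\frac{J_\tau v-v}{\tau}\Big)\in\partial\E(J_\tau v).
\end{equation}
The following estimates are those of Crandall--Liggett \cite{CL} and Kobayashi \cite{Kob}. We include their short proof in our setting.

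\begin{lemm}\label{ldiscr}
Let $\tau,\sigma>0$ and $u,v\in L^p$.
\begin{enumerate}
\item[\rm a)] $\|J_\tau u-J_\tau v\|_\infty\le\|u-v\|_\infty$.
\item[\rm b)] If $v$ has speed at most $L$, then $|J_\tau v-v|\le\tau L$ and $J_\tau v$ has speed at most $L$.
\item[\rm c)] If $v$ has speed at most $L$, then for all integers $n,l\ge0$
$$\|J_\tau^nv-J_\sigma^lv\|_\infty\le L\sqrt{(n\tau-l\sigma)^2+n\tau^2+l\sigma^2}.$$
\end{enumerate}
\end{lemm}

\begin{proof}
In each case we combine \eqref{EL} with the last assertion of Lemma \ref{lbasic}. By symmetry it is enough to prove upper bounds.

a). If $k=\|u-v\|_\infty$ is finite, then $J_\tau u-u>J_\tau v-v$ on $\{J_\tau u>J_\tau v+k\}$. Hence this set is negligible.

b). On $\{J_\tau v>v+\tau L\}$ the subgradient in \eqref{EL} is smaller than $-\beta(L)$, so this set is negligible. The bound on the speed of $J_\tau v$ then follows from \eqref{EL}.

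c). Set $z_n=J_\tau^nv$, $y_l=J_\sigma^lv$ and $a_{n,l}=\|z_n-y_l\|_\infty$, which is finite by b). For $n,l\ge1$ the function
$$\frac{z_n-z_{n-1}}\tau-\frac{y_l-y_{l-1}}\sigma
=\Big(\frac1\tau+\frac1\sigma\Big)(z_n-y_l)-\frac{z_{n-1}-y_l}\tau-\frac{z_n-y_{l-1}}\sigma$$
is positive wherever $z_n-y_l>k:=(\sigma a_{n-1,l}+\tau a_{n,l-1})/(\tau+\sigma)$. Therefore $a_{n,l}\le k$. The quantity $Q_{n,l}$ under the square root satisfies $\sigma Q_{n-1,l}+\tau Q_{n,l-1}=(\tau+\sigma)Q_{n,l}$. The claim holds for $n=0$ or $l=0$ by b), and follows in general by induction and the concavity of the square root.
\end{proof}

\section{Curves of maximal slope of nonlinear Dirichlet forms}\label{smain}

In this section we prove the well-posedness of \eqref{flow} for admissible data. The main step is a maximum principle for barriers of the form $v(x)+k(t)$. It holds for every curve of maximal slope.

\begin{prop}[Barriers]\label{pbar}
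Let $u$ be a curve of maximal slope on $[0,T]$. Let $v,g\in L^p$ satisfy $-\beta(g)\in\partial\E(v)$, and let $k\in C^1([0,T])$ be nonnegative. Assume that $u(0)\le v+k(0)$ and that, for every $t\in[0,T]$,
\begin{equation}\label{hyp}
g\le k'(t)\qquad\text{on }\{u(t)>v+k(t)\}.
\end{equation}
Then $u(t)\le v+k(t)$ for every $t\in[0,T]$.
\end{prop}

\begin{proof}
For $t<0$ we put $u(t)=u(0)$ and $k(t)=k(0)+k'(0)t$. Fix $\eps>0$ and define
$$K(t)=k(t)+\eps(1+2t),\qquad w(t)=\big(u(t)-v-K(t)\big)^+.$$
For $t\in[0,T]$ the measure of $\{w(t)>0\}$ is at most $\eps^{-p}\|u(t)-v\|_p^p$, which is bounded in $t$. Let $h=T/N$, with the integer $N$ so large that $K\ge k(0)$ on $[-h,0]$ and
\begin{equation}\label{Kq}
K(t)-K(t-h)\ge h\,(k'(t)+\eps)\qquad\forall t\in[0,T].
\end{equation}
In particular $w(t)=0$ for $t\in[-h,0]$.

For $s\in(0,h)$ consider the times $t_i=s+(i-1)h$, $0\le i\le N$. For a.e. $s$ the inclusion \eqref{incl} holds at $t_1,\dots,t_N$. We introduce the running maxima
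$$W_i=\max\{w(t_0),\dots,w(t_i)\},\qquad W_0=0,$$
and their increments
$$\varphi_i=W_i-W_{i-1}=\big(u(t_i)-(v+W_{i-1})-K(t_i)\big)^+.$$
Inequality \eqref{raise}, applied to $u(t_i)$ and $v+W_{i-1}$, shows by induction that $v+W_i\in D(\E)$ and
$$\E(v+W_i)\le\E(v+W_{i-1})-\int\beta(u'(t_i))\,\varphi_i\,d\m.$$
We sum over $i$ and use $\E(v+W_N)\ge\E(v)-\int\beta(g)W_N\,d\m$. This gives
\begin{equation}\label{key}
\sum_{i=1}^N\int\big(\beta(u'(t_i))-\beta(g)\big)\varphi_i\,d\m\le0.
\end{equation}

Write $\delta_hu(t)=(u(t)-u(t-h))/h$. On the set $\{\varphi_i>0\}$ we have $g\le k'(t_i)$, by \eqref{hyp}. Moreover $W_{i-1}\ge u(t_{i-1})-v-K(t_{i-1})$, so that by \eqref{Kq}, on the same set,
$$0<\varphi_i\le h\big(\delta_hu(t_i)-k'(t_i)-\eps\big).$$
This has two consequences. First, on $\{\varphi_i>0\}$,
$$\beta(\delta_hu(t_i))-\beta(g)\ge c:=\min_{t\in[0,T]}\big[\beta(k'(t)+\eps)-\beta(k'(t))\big]>0.$$
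Second, since $\{\varphi_i>0\}\subset\{w(t_i)>0\}$, we have $\|\varphi_i\|_p\le h(\|\delta_hu(t_i)\|_p+C)$ with $C$ independent of $h$, $s$ and $i$. Together with \eqref{key} these bounds yield
$$c\int W_N\,d\m\le\sum_{i=1}^N\int\big(\beta(\delta_hu(t_i))-\beta(u'(t_i))\big)\varphi_i\,d\m\le h\sum_{i=1}^NR_h(t_i),$$
where
$$R_h(t)=\|\beta(\delta_hu(t))-\beta(u'(t))\|_{p'}\big(\|\delta_hu(t)\|_p+C\big).$$
We now use $W_N\ge\frac1N\sum_{i=1}^Nw(t_i)$, divide by $h$, and integrate over $s\in(0,h)$:
$$\frac cT\int_0^T\!\!\int w(t)\,d\m\,dt\le\int_0^TR_h(t)\,dt.$$
As $h\to0$ we have $\delta_hu\to u'$ in $L^p(0,T;L^p)$, hence $\beta(\delta_hu)\to\beta(u')$ in $L^{p'}(0,T;L^{p'})$. By H\"older's inequality the right-hand side tends to zero. Thus $u(t)\le v+K(t)$ for a.e. $t$, and by continuity for all $t$. We conclude by letting $\eps\to0$.
\end{proof}

Each step of the Euler scheme provides such a barrier.

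\begin{theo}[Distance from the Euler scheme]\label{terr}
Let $u$ be a curve of maximal slope on $[0,T]$ and let $v$ have speed at most $L$. Then, for all $\tau>0$, $n\ge0$ and $t\in[0,T]$,
$$\|(u(t)-J_\tau^nv)^\pm\|_\infty\le\|(u(0)-v)^\pm\|_\infty+L\sqrt{(t-n\tau)^2+\tau t}.$$
\end{theo}

\begin{proof}
It is enough to treat the positive parts, and we may assume that $a=\|(u(0)-v)^+\|_\infty$ is finite. Set
$$v_n=J_\tau^nv,\qquad q_n(t)=(t-n\tau)^2+\tau t,\qquad k_n=a+L\sqrt{q_n}.$$
We prove by induction that $u(t)\le v_n+k_n(t)$ for all $t$. For $n=0$, Proposition \ref{pbar} with $k(t)=a+Lt$ gives $u(t)\le v+a+Lt\le v+k_0(t)$.

Let $n\ge1$. Then $q_n>0$ on $[0,T]$, so $k_n$ is of class $C^1$. A direct computation gives $q_{n-1}-q_n=\tau q_n'$, and the concavity of the square root implies
$$k_{n-1}-k_n\le\tau k_n'.$$
By Lemma \ref{ldiscr}\,b) we have $u(0)\le v+a\le v_n+k_n(0)$. Let $g=(v_n-v_{n-1})/\tau$, so that $-\beta(g)\in\partial\E(v_n)$. On the set $\{u(t)>v_n+k_n(t)\}$ the induction hypothesis gives $v_n+k_n(t)<v_{n-1}+k_{n-1}(t)$, whence $g<k_n'(t)$. Proposition \ref{pbar} completes the induction.
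\end{proof}

\begin{theo}[Comparison and uniqueness]\label{tcomp}
Let $\E$ be a nonlinear Dirichlet form on $L^p$, and let $u$ and $\tilde u$ be curves of maximal slope on $[0,T]$ with $u(0)\in\D$. Then
$$\|(u(t)-\tilde u(t))^\pm\|_\infty\le\|(u(0)-\tilde u(0))^\pm\|_\infty\qquad\forall t\in[0,T].$$
In particular, at most one curve of maximal slope starts from an admissible datum.
\end{theo}

\begin{proof}
Given $\delta>0$, choose $v$ with speed at most some $L$ and $\|u(0)-v\|_\infty\le\delta$. For $t>0$ we apply Theorem \ref{terr} to both curves, with $\tau=t/n$, and obtain
$$\|(u(t)-\tilde u(t))^\pm\|_\infty\le\|(u(0)-\tilde u(0))^\pm\|_\infty+2\delta+\frac{2Lt}{\sqrt n}.$$
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

For admissible data, existence does not require any compactness either.

\begin{theo}[Existence and convergence of the scheme]\label{tex}
Let $u_0\in\D$ and $T>0$. There is exactly one curve of maximal slope $u$ on $[0,T]$ with $u(0)=u_0$, and
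$$\lim_{\tau\to0}\ \sup_{0\le t\le T}\|u(t)-J_\tau^{\lceil t/\tau\rceil}u_0\|_\infty=0.$$
If $u_0$ has speed at most $L$, then $|u'|\le L$ and
$$\|u(n\tau)-J_\tau^nu_0\|_\infty\le L\sqrt{T\tau}\qquad\text{whenever }n\tau\le T.$$
\end{theo}

\begin{proof}
Take $\tau=T/N$. Let $\bar u_\tau(t)=J_\tau^{\lceil t/\tau\rceil}u_0$, and let $u_\tau$ be the piecewise affine function with $u_\tau(n\tau)=J_\tau^nu_0$. By \eqref{EL} the function $\xi_\tau=-\beta(u_\tau')$ satisfies $\xi_\tau(t)\in\partial\E(\bar u_\tau(t))$ for a.e. $t$. Summing the subgradient inequalities between consecutive steps we get
\begin{equation}\label{en}
\E(u_\tau(T))+\int_0^T\|u_\tau'\|_p^p\,dt\le\E(u_0).
\end{equation}
Since $\E$ has an affine minorant, $u_\tau$ is bounded in $W^{1,p}(0,T;L^p)$. Along a subsequence, $u_\tau$ converges weakly in this space to some $u$ with $u(0)=u_0$, and $\xi_\tau$ converges weakly in $L^{p'}(0,T;L^{p'})$ to some $\xi$. Since $\|u_\tau(t)-\bar u_\tau(t)\|_p\le C\tau^{1/p'}$, we also have $\bar u_\tau(t)\rightharpoonup u(t)$ in $L^p$ for every $t$.

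Lemma \ref{ldiscr}\,a),\,c) and the admissibility of $u_0$ show that $\sup_t\|\bar u_\tau(t)-\bar u_\sigma(t)\|_\infty\to0$ as $\tau,\sigma\to0$. The norm $\|\cdot\|_\infty$ is weakly lower semicontinuous on $L^p$, and therefore $\sup_t\|\bar u_\tau(t)-u(t)\|_\infty\to0$.

Fix $\eta\in\partial\E(v)$, $k>0$ and a measurable set $A\subset(0,T)$, and put $\Theta_k(s)=(s-k)^+-(-s-k)^+$. By \eqref{accr},
$$\int_A\int(\xi_\tau-\eta)\,\Theta_k(\bar u_\tau-v)\,d\m\,dt\ge0.$$
The functions $\Theta_k(\bar u_\tau-v)$ converge uniformly to $\Theta_k(u-v)$. For small $\tau$ they vanish outside $\{|u-v|>k/2\}$, which has finite measure, so they also converge in $L^p(0,T;L^p)$. Letting $\tau\to0$ and then $k\to0$, we find that $\int(\xi(t)-\eta)(u(t)-v)\,d\m\ge0$ for a.e. $t$. We let $(v,\eta)$ range over a countable dense subset of the graph of $\partial\E$. By maximal monotonicity, $\xi(t)\in\partial\E(u(t))$ for a.e. $t$.

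Since $\|u_\tau'\|_p^p=\frac1p\|u_\tau'\|_p^p+\frac1{p'}\|\xi_\tau\|_{p'}^{p'}$, weak lower semicontinuity in \eqref{en} and the chain rule \eqref{chain} give
$$\int_0^T\!\!\int\Big(\frac{|u'|^p}p+\frac{|\xi|^{p'}}{p'}+\xi u'\Big)d\m\,dt\le0.$$
Thus equality holds in Young's inequality, that is, $\xi=-\beta(u')$. Hence $u$ is a curve of maximal slope, and it is unique by Theorem \ref{tcomp}.

The convergence for arbitrary $\tau\to0$ and the error bound follow from Theorem \ref{terr} and Lemma \ref{ldiscr}\,a). If $u_0$ has speed at most $L$, then $|u_\tau'|\le L$ by Lemma \ref{ldiscr}\,b), and this bound passes to the weak limit.
\end{proof}

\section{Admissible data: applications and a counterexample}\label{sdata}

\subsection{Flows from continuous data}

When the coefficients are only measurable, smooth functions need not have bounded speed. Their admissibility can still be checked by Stampacchia's truncation method \cite{Sta}.

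\begin{prop}[A criterion for admissibility]\label{pcrit}
Let $u_0\in D(\E)$. Assume that there are $C,\delta>0$ such that
\begin{equation}\label{SV}
\|w\|_1\le C\,\m(\{w\ne0\})^{1+\delta}
\end{equation}
for every $w\in L^p$ with $\E(u_0+w)\le\E(u_0)$ and $\m(\{w\ne0\})\le\delta$. Then $u_0\in\D$.
\end{prop}

\begin{proof}
Let $z=J_\tau u_0$. Comparing $z$ with $u_0$ in the minimum problem and using an affine minorant of $\E$, we see that $\|z-u_0\|_p\to0$ as $\tau\to0$. For $k>0$ set $w_k=(z-u_0-k)^+$. Since $|z-w_k-u_0|\le|z-u_0|$, the minimality of $z$ gives $\E(z)\le\E(z-w_k)$. By \eqref{D} we deduce $\E(u_0+w_k)\le\E(u_0)$.

Fix $k_0>0$. For small $\tau$ we may apply \eqref{SV} to all $w_k$ with $k\ge k_0$. The function $y(k)=\|w_k\|_1$ has derivative $-\m(\{w_k>0\})$ a.e., so $y\le C(-y')^{1+\delta}$ a.e. on $[k_0,\infty)$. Hence $y$ vanishes at $k_0+C'y(k_0)^{\delta/(1+\delta)}$, where $C'$ depends only on $C$ and $\delta$. Moreover $y(k_0)\le k_0^{1-p}\|z-u_0\|_p^p\to0$. As $k_0$ is arbitrary, $\|(z-u_0)^+\|_\infty\to0$, and by symmetry $\|z-u_0\|_\infty\to0$. In particular, by \eqref{EL}, $z$ has bounded speed for small $\tau$.
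\end{proof}

In the following examples $p\in(1,\infty)$ is arbitrary, and $\E=+\infty$ outside the indicated space. We denote by $w$ a function as in Proposition \ref{pcrit}, and we set $A=\{w\ne0\}$.

\begin{exam}\label{e1}
{\bf Integral functionals.} Let $\Omega\subset\R^d$ be bounded and open, and let $q>1$. Let $F(x,z)\ge0$ be measurable in $x$ and convex in $z$, with
$$c|z|^q-C\le F(x,z)\le\Psi(|z|)$$
for some $c>0$ and some finite nondecreasing function $\Psi$. The energy $\E(u)=\int_\Omega F(x,\nabla u)\,dx$ on $W^{1,q}_0(\Omega)\cap L^p$ is convex and lower semicontinuous. It satisfies \eqref{D} with equality, since passing from $(u,v)$ to $(u-\varphi,v+\varphi)$ only exchanges the two gradients on $\{\varphi>0\}$.

Let $u_0\in C_c^\infty(\Omega)$. As $\nabla w=0$ a.e. outside $A$, we have $\int_A|\nabla u_0+\nabla w|^q\,dx\le C|A|$, and so $\|\nabla w\|_1\le C|A|$. The Sobolev inequality gives
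$$\|w\|_1\le C|A|^{1/d}\|\nabla w\|_1\le C|A|^{1+1/d}.$$
\end{exam}

\begin{exam}\label{e2}
{\bf Total variation.} The energy $\E(u)=|Du|(\R^d)$ on $L^p(\R^d)$ satisfies \eqref{D}, by the coarea formula and the submodularity of the perimeter. Let $u_0\in C_c^\infty(\R^d)$. The absolutely continuous part of $Dw$ vanishes a.e. outside $A$, so that $|Dw|(\R^d)\le2\int_A|\nabla u_0|\,dx$. As before, $\|w\|_1\le C|A|^{1+1/d}$.
\end{exam}

\begin{exam}\label{e3}
{\bf Nonlocal energies.} Let $q\ge1$ and $0<s<1$, and let $a$ be measurable and bounded between two positive constants. By Fatou's lemma and Remark \ref{rpair},
$$\E(u)=\iint_{\R^d\times\R^d}a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{d+sq}}\,dx\,dy$$
is a nonlinear Dirichlet form on $L^p(\R^d)$. Let $u_0\in C_c^\infty(\R^d)$. Adding $w$ affects only the pairs with at least one point in $A$, and these contribute at most $C|A|$ to $\E(u_0)$. Since $\int_{\R^d\setminus A}|x-y|^{-d-sq}\,dy\ge c|A|^{-sq/d}$ for every $x$, we obtain
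$$c|A|^{-sq/d}\|w\|_q^q\le\int_A\int_{\R^d\setminus A}\frac{|w(x)-w(y)|^q}{|x-y|^{d+sq}}\,dy\,dx\le C|A|.$$
Hence $\|w\|_1\le C|A|^{1+s/d}$.
\end{exam}

\begin{exam}\label{e4}
{\bf Cheeger energies.} Let $X$ be a compact metric space with a doubling measure $\m$ supporting a $q$-Poincar\'e inequality, $q>1$. Let $\E(u)=\int g_u^q\,d\m$ on $N^{1,q}(X)\cap L^p$, where $g_u$ is the minimal weak upper gradient. We use three facts from \cite{HKST}: $g_u=g_v$ a.e. on every set where $u-v$ is constant; $\|g_u\|_q$ is lower semicontinuous in $L^q$; and $\|u\|_r\le C(\|u\|_q+\|g_u\|_q)$ for some $r>q$. The first fact gives \eqref{D}. The other two give, by interpolation, the lower semicontinuity of $\E$ in $L^p$.

If $u_0$ is Lipschitz, the first fact also gives $\|g_w\|_q\le C\m(A)^{1/q}$. For small $\m(A)$, the term $\|w\|_q\le\m(A)^{1/q-1/r}\|w\|_r$ can be absorbed in the Sobolev inequality. Hence
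$$\|w\|_1\le\m(A)^{1-1/r}\|w\|_r\le C\m(A)^{1+1/q-1/r}.$$
\end{exam}

A function of finite energy which is a uniform limit of admissible functions is admissible. Proposition \ref{pcrit} and Theorems \ref{tcomp} and \ref{tex} therefore give the following result.

\begin{theo}[Continuous data]
Let $1<p<\infty$ and let $\E$ be one of the energies of Examples \ref{e1}--\ref{e4}. Let $u_0\in D(\E)$ be continuous. In Example \ref{e1} assume that $u_0$ tends to zero at $\partial\Omega$, and in Examples \ref{e2} and \ref{e3} that it tends to zero at infinity. Then \eqref{flow} has a unique solution, which satisfies the comparison principle and is the uniform limit of the implicit Euler scheme.
\end{theo}

\subsection{Flows with unbounded speed}

We now show that admissibility cannot be dropped from Theorem \ref{tcomp}, and that $L^\infty$ cannot be replaced by any $L^r$, $r<\infty$, in the condition on the subgradient.

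\begin{theo}[Non-uniqueness]\label{tnon}
Let $1<p<\infty$, $p\ne2$. There exist a countable set $X$ of finite measure, a Lipschitz continuous nonlinear Dirichlet form $\E:L^p\to\R$, and two different curves of maximal slope on $[0,1]$ starting from $0$. Both curves belong to $C^1([0,1];L^r)$ for every $r<\infty$. In particular, $\partial\E(0)$ contains a function which belongs to all these spaces $L^r$.
\end{theo}

The construction uses the fact that, for $p\ne2$, the response of a particle to an additional force depends on its velocity. A light particle can thus pass a displacement on to a heavier one with almost no loss. Along a chain of particles, a displacement can then arrive from infinity.

\begin{proof}
Let $\gamma=\beta^{-1}$, so that $\gamma'(a)=(p'-1)|a|^{p'-2}$ for $a\ne0$. We call a sequence indexed by $j$ {\it tame} if it is bounded by a constant times a power of $j+1$.

\medskip\noindent{\it Step 1: a reference motion.}
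For $j\ge1$ let $c_j$ be the center and $r_j$ the half-length of the interval $[\frac1{j+1},\frac1j]$. Set
$$e_j=c_j+r_j/2,\qquad I_j=[c_j-r_j/2,\,e_j].$$
The intervals $I_j$ are disjoint, and $e_j-e_{j+1}\ge r_j$. Let $\zeta(s)=\min\{1,(2-2|s|)^+\}$ and
$$M_j(t)=(-1)^jS_j\int_0^{(t-c_j)/r_j}\gamma(\zeta(s))\,ds,$$
with $S_j\ge8$ to be chosen. The derivative of $M_j$ vanishes outside $[\frac1{j+1},\frac1j]$ and equals $(-1)^jS_j/r_j$ on $I_j$. We define
$$U_0=0,\quad U_j=M_j\ \ (j\ge1)\quad\text{if }p>2,\qquad\quad U_j=M_{j+1}\ \ (j\ge0)\quad\text{if }p<2.$$

On $I_j$ the functions $\beta(U_j')$ and $\beta(U_{j-1}')$ are constant; call their values $h_j$ and $l_j$. We choose tame sequences $S_j\ge8$ and $\kappa_j>0$ such that
\begin{equation}\label{HL}
\gamma(h_j-\kappa_j)\ge\gamma(h_j)-\frac18,\qquad
\gamma\Big(l_j+\frac{\kappa_jr_j}{16}\Big)\ge\gamma(l_j)+\frac3{r_j}.
\end{equation}
If $p>2$, then $l_j=0$ and $|h_j|=\beta(S_j/r_j)$. We take $\kappa_j=16\beta(3/r_j)/r_j$, and then $S_j$ large, using that $\gamma'$ decays like a power at infinity. If $p<2$, then $h_j=0$ and $|l_j|=\beta(S_j/r_j)$. We take $\kappa_j=\beta(1/8)$, and then $S_j$ large, using that $\gamma'$ grows like a power.

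Let $b_j=U_j(c_j)-U_{j-1}(c_j)$ and $\ell_j=S_j/2-1$. We define the nondecreasing functions
$$g_j(s)=\kappa_j\max\{-\ell_j,\min\{s-b_j,\ell_j\}\}\qquad(j\ge1),$$
and we put $g_0=0$ and $\kappa_0=0$. Because of the alternating signs, $U_j-U_{j-1}$ is monotone in time. Hence $|U_j-U_{j-1}-b_j|$ equals $S_j|t-c_j|/r_j$ on $I_j$ and is at least $S_j/2$ elsewhere. It follows that, for $|\rho|\le1$,
\begin{equation}\label{window}
g_j(U_j-U_{j-1}+\rho)-g_j(U_j-U_{j-1})=
\begin{cases}0&\text{if }t\notin I_j,\\ \kappa_j\rho&\text{if }|t-c_j|\le r_j/4.\end{cases}
\end{equation}

\medskip\noindent{\it Step 2: the energy.}
The force needed to sustain the motion $U_j$ is
$$f_j=\beta(U_j')-\tfrac12g_{j+1}(U_{j+1}-U_j)+g_j(U_j-U_{j-1}),\qquad j\ge0.$$
It will be supplied by two fast auxiliary particles. There is a tame sequence $\Lambda_j\ge1$ which bounds $|f_j|$ and the Lipschitz constant of $f_j$ on $[0,1]$. Set $a_j^\pm(t)=\frac12f_j(t)\pm\Lambda_jt$. Then $f_j=a_j^++a_j^-$, the function $a_j^+$ increases and $a_j^-$ decreases. Choose $\lambda_j>0$, with $1/\lambda_j$ tame, such that
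\begin{equation}\label{lam}
\gamma(a-2\lambda_j)\ge\gamma(a)-\tfrac18\qquad\text{for }|a|\le\max_{[0,1]}|\beta(U_j')|+\kappa_j+\kappa_{j+1}.
\end{equation}
Then choose a tame sequence $P_j$ so large that the functions
$$Y_j^\pm(t)=\int_0^t\gamma\big(\pm P_j-a_j^\pm(s)\big)\,ds$$
satisfy $\pm(Y_j^\pm-U_j)'\ge2\Lambda_j/\lambda_j$ on $[0,1]$. The relation
$$\phi_j^\pm\big(Y_j^\pm(t)-U_j(t)\big)=a_j^\pm(t),\qquad t\in[0,1],$$
defines on an interval a nondecreasing function $\phi_j^\pm$ with Lipschitz constant at most $\lambda_j$. We extend it continuously to $\R$ by constants.

Let $X$ consist of three points of mass $2^{-j}$ for each $j\ge0$. We denote the values of a function $u$ at these points by $x_j,y_j^+,y_j^-$. Let $G_j$ and $\Phi_j^\pm$ be the primitives of $g_j$ and $\phi_j^\pm$ vanishing at $0$, and set
$$\E(u)=\sum_{j\ge1}2^{-j}G_j(x_j-x_{j-1})+\sum_{j\ge0}\sum_\pm2^{-j}\big(\Phi_j^\pm(y_j^\pm-x_j)\mp P_jy_j^\pm\big).$$
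The functions $g_j$ and $\phi_j^\pm$ have tame bounds. Hence the series converge absolutely and $\E$ is convex and Lipschitz on $L^p$. It satisfies \eqref{D} by Remark \ref{rpair}. Consider the system
\begin{equation}\label{sys}
\begin{aligned}
\beta(x_j')&=\tfrac12g_{j+1}(x_{j+1}-x_j)-g_j(x_j-x_{j-1})+\sum_\pm\phi_j^\pm(y_j^\pm-x_j),\\
\beta\big((y_j^\pm)'\big)&=\pm P_j-\phi_j^\pm(y_j^\pm-x_j),
\end{aligned}
\end{equation}
which we abbreviate as $\beta(u')=H(u)$. The components of $H$ have tame bounds, uniformly in $u$. Summing the convexity inequalities of the single terms of $\E$, we get $-H(u)\in\partial\E(u)$. Thus every componentwise solution of \eqref{sys} with tame initial values belongs to $C^1([0,1];L^r)$ for all $r<\infty$ and is a curve of maximal slope. By construction, $U=(U_j,Y_j^\pm)_{j\ge0}$ is such a solution.

\medskip\noindent{\it Step 3: perturbed solutions.}
Fix $N\ge1$, and let $\Pi$ be the componentwise projection onto $[0,1]$. On $[e_{N+1},1]$ we solve
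$$d'=\gamma\big(H(U+\Pi d)\big)-U',$$
with initial value $1$ in the component $x_N$ and $0$ in all other components. Each component of the right-hand side is bounded and continuous, and depends on finitely many unknowns. A solution therefore exists, by Euler polygons, the Arzel\`a--Ascoli theorem and a diagonal argument.

For each $\alpha\in X$, the component $H_\alpha(u)$ is a nondecreasing function of the differences $u_{\alpha'}-u_\alpha$, $\alpha'\in X$. Hence $d_\alpha'\ge0$ when $d_\alpha\le0$, and $d_\alpha'\le0$ when $d_\alpha\ge1$. We deduce that $0\le d\le1$, so that $U+d$ solves \eqref{sys}.

Let $d_j$ be the component of $d$ corresponding to $x_j$. Let $\Delta_j(t)$ be the left-hand side of \eqref{window} with $\rho=d_j-d_{j-1}$, and let $\Delta_0=0$. Then $|\Delta_j|\le\kappa_j$, and $\Delta_j\ge0$ whenever $d_j\ge d_{j-1}$. Each term $\phi_j^\pm$ in \eqref{sys} changes by at most $\lambda_j$ when $U$ is replaced by $U+d$. By \eqref{lam} we obtain
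\begin{equation}\label{dj}
d_j'\ge\gamma\big(\beta(U_j')+\tfrac12\Delta_{j+1}-\Delta_j\big)-U_j'-\tfrac18.
\end{equation}
We claim that
\begin{equation}\label{claim}
d_j(e_{j+1})\ge1-\tfrac12e_{j+1}\qquad\text{for }j=N,N-1,\dots,0.
\end{equation}
This is clear for $j=N$. Assume it for some $j\ge1$. On $(e_{j+1},e_j]$ we have $\Delta_{j+1}=0$, and $\Delta_j$ vanishes outside $I_j$. Hence \eqref{dj} and the first inequality in \eqref{HL} give $d_j'\ge-\frac14$ on this interval, and
$$d_j\ge\theta:=1-\tfrac12e_{j+1}-\tfrac14(e_j-e_{j+1})\qquad\text{on }I_j.$$

On $I_j$ we have $\Delta_{j-1}=0$ and $\beta(U_{j-1}')=l_j$. Suppose that $d_{j-1}<\theta-r_j/8$ on the whole interval $|t-c_j|\le r_j/4$. By \eqref{window} we would have $\frac12\Delta_j\ge\kappa_jr_j/16$ there. Then \eqref{dj} and the second inequality in \eqref{HL} would give $d_{j-1}'>2/r_j$ on an interval of length $r_j/2$, which contradicts $0\le d_{j-1}\le1$. So $d_{j-1}\ge\theta-r_j/8$ at some time in $I_j$. At all times in $I_j$ where $d_{j-1}\le\theta$ we have $\Delta_j\ge0$, and hence $d_{j-1}'\ge-\frac18$. Since $I_j$ has length $r_j\le e_j-e_{j+1}$, we conclude that
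$$d_{j-1}(e_j)\ge\theta-\tfrac14r_j\ge1-\tfrac12e_j.$$
This proves \eqref{claim}. In particular $d_0(e_1)\ge\frac12$ for every $N$.

\medskip\noindent{\it Step 4: conclusion.}
Call $d^N$ the function of Step 3, extended as a constant to $[0,e_{N+1}]$. Each of its components is Lipschitz uniformly in $N$, and vanishes at $t=0$ for large $N$. A subsequence converges uniformly in each component to a function $d$ with $d(0)=0$ and $d_0(e_1)\ge\frac12$. Passing to the limit in the integral form of \eqref{sys}, we see that $U+d$ is a solution on $[0,1]$. Thus $U$ and $U+d$ are different curves of maximal slope with the same initial value. Finally, we replace $\E$ by the nonlinear Dirichlet form $\E(U(0)+\,\cdot\,)$ to move this value to $0$.
\end{proof}

Our results leave the following questions undecided.
\begin{itemize}
\item The energy of Theorem \ref{tnon} is built on a graph. For which of the energies of Examples \ref{e1}--\ref{e4} does uniqueness extend to all discontinuous data of finite energy?
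\item In Theorem \ref{tnon} the function $\exp(|u'(0)|^\alpha)$ is integrable for some small $\alpha>0$. Is there an exponential integrability condition on the initial velocity which implies uniqueness for all nonlinear Dirichlet forms?
\item Is the order $\sqrt\tau$ in Theorem \ref{tex} optimal?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGS}{\sc L. Ambrosio, N. Gigli, G. Savar\'e:} {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures.} Birkh\"auser, Basel, 2005.

\bibitem{Ben}{\sc Ph. B\'enilan:} {\it \'Equations d'\'evolution dans un espace de Banach quelconque et applications.} Th\`ese, Orsay, 1972.

\bibitem{BC}{\sc Ph. B\'enilan, M. G. Crandall:} {\it Completely accretive operators.} In: Semigroup Theory and Evolution Equations, Dekker, New York, 1991, 41--75.

\bibitem{BH}{\sc Ph. B\'enilan, K. S. Ha:} {\it \'Equation d'\'evolution du type $du/dt+\beta\partial\varphi(u)\ni0$ dans $L^\infty(\Omega)$.} C. R. Acad. Sci. Paris S\'er. A {\bf281} (1975), 947--950.

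\bibitem{Bre}{\sc H. Brezis:} {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.} North-Holland, Amsterdam, 1973.

\bibitem{BBS}{\sc D. Bucur, G. Buttazzo, U. Stefanelli:} {\it Shape flows for spectral optimization problems.} Interfaces Free Bound. {\bf14} (2012), 521--544.

\bibitem{CC}{\sc R. Chill, B. Claus:} {\it Sobolev inequalities for nonlinear Dirichlet forms.} arXiv:2601.12192.

\bibitem{CG}{\sc F. Cipriani, G. Grillo:} {\it Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces.} J. Reine Angew. Math. {\bf562} (2003), 201--235.

\bibitem{Col}{\sc P. Colli:} {\it On some doubly nonlinear evolution equations in Banach spaces.} Japan J. Indust. Appl. Math. {\bf9} (1992), 181--203.

\bibitem{CV}{\sc P. Colli, A. Visintin:} {\it On a class of doubly nonlinear evolution equations.} Comm. Partial Differential Equations {\bf15} (1990), 737--756.

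\bibitem{CL}{\sc M. G. Crandall, T. M. Liggett:} {\it Generation of semi-groups of nonlinear transformations on general Banach spaces.} Amer. J. Math. {\bf93} (1971), 265--298.

\bibitem{GM}{\sc N. Gigli, S. Mosconi:} {\it The abstract Lewy--Stampacchia inequality and applications.} J. Math. Pures Appl. {\bf104} (2015), 258--275.

\bibitem{HKST}{\sc J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson:} {\it Sobolev Spaces on Metric Measure Spaces.} Cambridge University Press, Cambridge, 2015.

\bibitem{HL}{\sc R. Hynd, E. Lindgren:} {\it A doubly nonlinear evolution for the optimal Poincar\'e inequality.} Calc. Var. Partial Differential Equations {\bf55} (2016), Art. 100.

\bibitem{Kob}{\sc Y. Kobayashi:} {\it Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups.} J. Math. Soc. Japan {\bf27} (1975), 640--665.

\bibitem{OS}{\sc S. Ohta, K.-T. Sturm:} {\it Non-contraction of heat flow on Minkowski spaces.} Arch. Ration. Mech. Anal. {\bf204} (2012), 917--944.

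\bibitem{PRS}{\sc A. Pinzi, F. Riva, G. Savar\'e:} {\it A direct method for doubly nonlinear equations via convexification in spaces of measures and duality.} arXiv:2602.09808.

\bibitem{Sta}{\sc G. Stampacchia:} {\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus.} Ann. Inst. Fourier {\bf15} (1965), 189--258.

\end{thebibliography}

\end{document}
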